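\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[left=30mm,right=30mm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\mc}{\mathcal}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\abs}[1]{\lvert #1\rvert}
\newcommand{\norm}[1]{\lVert #1\rVert}

\title{Real-time solution to the word problem for 3-manifold groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that every finitely generated 3-manifold group has real-time word problem: a Turing machine with six work tapes decides whether a word of length $n$ is trivial in $n$ steps. This replaces the bound $O(n\log^3 n)$ of Sisto and Zbinden by the optimal one. We obtain the same conclusion for admissible graphs of groups. We also show that the property underlying our algorithms passes from the peripheral subgroups of a relatively hyperbolic group to the whole group.
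\end{abstract}

\maketitle

\section{Introduction}

A Turing machine works in \emph{real time} if it reads one input letter at every step and gives its answer as soon as the input ends. Our main result is the following.

\begin{thm}\label{thm:main}
Let $M$ be a connected 3-manifold with finitely generated fundamental group. For any finite generating set, the word problem in $\pi_1(M)$ is solved in real time by a deterministic Turing machine with six work tapes. In particular, it is solvable in time $O(n)$.
\end{thm}

The manifold need not be closed, compact or orientable. The running time is just the time needed to read the input, so it is optimal. The alphabet and the states of the machine depend on the group and the generating set, but the number of tapes does not. We do not claim that six is the least possible number. A machine with a single tape, however, needs quadratic time already for the free group of rank two \cite{Sis22}.

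The best previous bound we know of is $O(n\log^3 n)$, proved by Sisto and Zbinden \cite{SZ} for closed oriented 3-manifolds. Their argument loses logarithmic factors in three places. Graph manifolds take time $O(n\log n)$, Sol manifolds take time $O(n\log^2 n)$ by the matrix method of Olshanskii and Shpilrain \cite{OS}, and connected sums cost a further factor of $\log n$. Graph manifold groups have recently been shown to be linear \cite{WY26,Wis26}, but the matrix method does not give linear time, and we use neither linearity nor virtual specialness.

Real-time algorithms were known for hyperbolic groups \cite{Hol00}, for nilpotent and geometrically finite hyperbolic groups \cite{HR01}, and for groups hyperbolic relative to virtually abelian subgroups \cite{CHR}. These rest on Dehn's algorithm and its generalisation by Cannon, Goodman and Shapiro. Goodman and Shapiro \cite{GS08} proved that no generalised Dehn algorithm exists for Sol groups or for groups containing $F_2\times\Z$, so that route is closed in the two geometric cases where the bounds above are not linear.

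We work with what we call \emph{tidy machines} (Definition \ref{def:tidy}). Such a machine keeps a description of the current group element on a few stacks. It is back in its initial configuration exactly when this element is trivial, and the work it has postponed is at most proportional to the word length of the element. We write $\mc T_r$ for the class of groups having a tidy machine with $r$ storage stacks. Groups in $\mc T_r$ have real-time word problem on $r+3$ work tapes (Proposition \ref{prop:realtime}), and we show that finitely generated 3-manifold groups lie in $\mc T_3$.

For graph manifolds we treat all admissible graphs of groups in the sense of Croke and Kleiner \cite{CK02}, see Definition \ref{def:admissible}. For these, \cite[Theorem 1.2]{SZ} gives the bound $O(n\log n)$.

\begin{thm}\label{thm:admissible}
The fundamental group of an admissible graph of groups lies in $\mc T_3$. In particular, its word problem is solvable in real time with six work tapes.
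\end{thm}

Connected sums and manifolds with a hyperbolic piece are both covered by the next result.

\begin{thm}\label{thm:relhyp}
Let $r\geq1$ and let $G$ be a finitely generated group that is hyperbolic relative to subgroups $P_1,\dots,P_m$, where $m\geq0$. If every $P_i$ lies in $\mc T_r$, then so does $G$. In particular, $\mc T_r$ contains all hyperbolic groups and is closed under free products.
\end{thm}

The hypothesis on the $P_i$ asks for more than a time bound, so Theorem \ref{thm:relhyp} does not supersede \cite[Proposition 1.3]{SZ}, which deals with free products of arbitrary groups.

Several ingredients come from earlier work. Obtaining real time by letting the input wait in a buffer is the method of Holt and Rees \cite{Hol00,HR01}. The word ``tidy'', and the idea that a machine must clear its tapes in order to handle free products, are also borrowed from the literature on real-time word problems; see \cite{HR01,HRo03}. Our machine for Nil is a version of the positional notation of \cite{GS08,HR01}. The one for Sol is close in spirit to the real-time solution for the groups $BS(1,q)$ by Holt and R\"over \cite{HRo03}. Lemma \ref{lem:reduced} is a variant of a theorem of Antol\'in and Ciobanu \cite[Theorem 5.2]{AC16}. From \cite{SZ} we take the coordinates on edge groups, and the observation that crossing an edge only exchanges two counters. What we add for admissible graphs of groups is a way of storing all the counters along a path in the Bass--Serre tree so that no long counter is ever moved. It is reminiscent of the pilings of \cite{CGW09} and of the embeddings in products of trees of \cite{HuS13}.

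\subsection{Outline}
Section \ref{sec:prelim} defines tidy machines and collects the facts we need about relatively hyperbolic groups and graphs of groups. In Section \ref{sec:aux} we convert tidy machines into real-time ones, treat Nil and Sol, and deduce Theorem \ref{thm:main} from the other two theorems. Section \ref{sec:relhyp} develops a reduction procedure for relatively hyperbolic groups and proves Theorem \ref{thm:relhyp}. Section \ref{sec:admissible} applies the same procedure to the vertex groups of an admissible graph of groups and proves Theorem \ref{thm:admissible}.

\section{Preliminaries}\label{sec:prelim}

Generating sets are symmetric and do not contain $1$. We write $\abs w$ for the length of a word $w$. We write $\norm g_X$ for the word length of a group element $g$ with respect to $X$, and $\norm w_X$ for that of the element represented by $w$. All constants may depend on the group and on the choices made for it, but never on the input.

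\subsection{Turing machines and stack machines}

Our Turing machines are deterministic, with a one-way input and finitely many one-dimensional work tapes. A machine that makes at most $K$ steps per input letter can be simulated in real time with the same number of work tapes. This is the standard speed-up construction \cite{HaS65}: group the cells into blocks of length $K$, and keep the three blocks around each head at hand, two in the finite control and one in the scanned cell.

A \emph{stack machine} has a finite control, $r$ \emph{storage stacks} and one \emph{scratch stack}. In one step it reads the top symbol of each stack (or sees that the stack is empty), changes state, and pushes or pops at most one symbol on each stack. Some states are \emph{resting} states. In a resting state the scratch stack is empty and the machine waits for an input letter. When it is fed a letter, it runs until it next rests. It starts in a fixed resting configuration, the \emph{initial configuration}, in which the storage stacks may hold fixed words.

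Inspecting or rewriting a bounded portion at the top of the stacks takes $O(1)$ steps. In particular, the machine can test in $O(1)$ steps whether it is in the initial configuration. A \emph{counter} with value $n\in\Z$ consists of a separator followed by $\abs n$ copies of the sign of $n$. If a counter is on top of a stack, then $O(1)$ steps suffice to add a bounded integer to it, or to test whether $\abs n$ is below a given constant and if so to find $n$.

\begin{defn}\label{def:tidy}
Let $X$ be a finite generating set of $G$. A stack machine with input alphabet $X$ is a \emph{tidy machine} for $G$ if the following hold.
\begin{enumerate}[label=(T\arabic*)]
\item After processing a word $u$, it is in its initial configuration if and only if $u=_G1$.
\item There is a constant $C$ such that, for all words $u$ and $v$, once the machine has processed $u$ it processes $v$ in at most $C(\norm u_X+\abs v)$ steps.
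\end{enumerate}
The class $\mc T_r$ consists of the groups that have a tidy machine with $r$ storage stacks.
\end{defn}

Note that (T2) involves $\norm u_X$ and not $\abs u$. We do not require the configuration to be determined by the group element, except at the identity. As a first example, three counters show that $\Z^3\in\mc T_3$.

\subsection{Relatively hyperbolic groups}\label{sec:prelim_rh}

Let $G$ be generated by a finite set $X$ and be hyperbolic relative to $P_1,\dots,P_m$ in the sense of \cite{Osi06}. A hyperbolic group is hyperbolic relative to the empty collection, and a free product is hyperbolic relative to its factors. Let
\[\mc A=X\cup\bigcup_i (P_i\setminus\{1\})\subseteq G,\]
and let $\widehat\Gamma$ be the Cayley graph of $G$ with respect to $\mc A$. We use the following facts.

\begin{enumerate}[label=(R\arabic*)]
\item The graph $\widehat\Gamma$ is hyperbolic \cite[Theorem 2.53]{Osi06}.
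\item Each $P_i$ is finitely generated and undistorted in $G$, and $P_i\cap P_j$ is finite for $i\ne j$ \cite[Propositions 2.29 and 2.36, Lemma 5.4]{Osi06}.
\item There is $L\geq1$ with the following property. Let $e_1,\dots,e_s$ be distinct edges of a closed path of length $n$ in $\widehat\Gamma$, with $e_j$ labelled by $y_j\in P_{i_j}\setminus X$. Suppose that, for each $j$, every other edge of the path with both endpoints in the left coset of $P_{i_j}$ containing $e_j$ is labelled by an element of $X$. Then $\sum_j\norm{y_j}_X\le Ln$.
\item For each $\kappa\geq1$ there are $k_0,\lambda_0\geq1$ with the following property. Let $w$ be a word over $\mc A$ such that $\abs u\le\kappa\norm u_{\mc A}$ for all subwords $u$ of length at most $k_0$. Then $\abs w\le\lambda_0\norm w_{\mc A}+\lambda_0$.
\end{enumerate}

Fact (R3) is Osin's lemma on isolated components \cite[Lemma 2.7]{Osi07}. Indeed, if labels in $X$ are regarded as non-peripheral letters, then the $e_j$ are isolated components in his sense. Fact (R4) follows from (R1) and the local-to-global property of quasi-geodesics \cite[Chapitre 3, Th\'eor\`eme 1.4]{CDP90}.

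\subsection{Admissible graphs of groups}\label{sec:prelim_gog}

Let $\mc G$ be a graph of groups over a finite connected graph. An oriented edge $\alpha$ goes from $\alpha^-$ to $\alpha^+$, and $\bar\alpha$ is its reverse. There are vertex groups $G_\mu$, edge groups $G_\alpha=G_{\bar\alpha}$, and embeddings $\tau_\alpha\colon G_\alpha\to G_{\alpha^+}$, whose images we denote by $E_\alpha$. The \emph{path group} is generated by the vertex groups and letters $t_\alpha$, subject to the relations $t_{\bar\alpha}=t_\alpha^{-1}$ and $t_\alpha\tau_\alpha(x)t_\alpha^{-1}=\tau_{\bar\alpha}(x)$.

Fix a base vertex $\mu_0$. A \emph{path word} is an expression $g_0t_{\alpha_1}g_1\cdots t_{\alpha_d}g_d$, where $\alpha_1,\dots,\alpha_d$ is an edge path with vertices $\mu_0,\dots,\mu_d$ and $g_j\in G_{\mu_j}$. The path words with $\mu_d=\mu_0$ represent the elements of $\pi_1(\mc G)$. A \emph{pinch} is an index $1\le j<d$ with $\alpha_{j+1}=\bar\alpha_j$ and $g_j\in E_{\alpha_j}$. We use the normal form theorem \cite[\S I.5.2]{Ser80} in the following form.

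\begin{enumerate}[label=(NF)]
\item Two path words without pinches that represent the same element have the same edge path, and their entries satisfy $g_j'\in E_{\alpha_j}\,g_j\,E_{\bar\alpha_{j+1}}$. Here the left factor is omitted for $j=0$ and the right factor for $j=d$.
\end{enumerate}

\begin{defn}\label{def:admissible}
The graph of groups $\mc G$ is \emph{admissible} if the following hold.
\begin{enumerate}[label=(A\arabic*)]
\item Each $G_\mu$ has an infinite cyclic central subgroup $Z_\mu$ such that $F_\mu=G_\mu/Z_\mu$ is non-elementary hyperbolic.
\item Each $E_\alpha$ is isomorphic to $\Z^2$ and is the full preimage of an infinite cyclic subgroup $P_\alpha$ of $F_{\alpha^+}$.
\item For each edge $\alpha$, we have $\tau_\alpha^{-1}(Z_{\alpha^+})\cap\tau_{\bar\alpha}^{-1}(Z_{\alpha^-})=\{1\}$.
\item If $\alpha^+=\beta^+=\mu$, $g\in F_\mu$ and $gP_\alpha g^{-1}\cap P_\beta$ is infinite, then $\alpha=\beta$ and $g\in P_\alpha$.
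\end{enumerate}
\end{defn}

This is the definition used in \cite{SZ}, except that we allow a graph with no edges. Theorem \ref{thm:admissible} therefore includes central extensions of non-elementary hyperbolic groups by $\Z$. Cyclic subgroups of hyperbolic groups are quasiconvex, so by (A4) and \cite[Theorem 7.11]{Bow12} the group $F_\mu$ is hyperbolic relative to $\{P_\alpha:\alpha^+=\mu\}$.

\section{Auxiliary machines and the word problem for 3-manifold groups}\label{sec:aux}

We begin with two general facts about tidy machines.

\begin{lem}\label{lem:closure}
Membership of $\mc T_r$ does not depend on the finite generating set. The class $\mc T_r$ is closed under passing to finitely generated subgroups and to overgroups of finite index.
\end{lem}

\begin{proof}
Let $\mc M$ be a tidy machine for $G$ over $X$, and let $H\le G$ be generated by a finite set $Y$. On input $y\in Y$, feed $\mc M$ a fixed word over $X$ representing $y$. Property (T1) is clear, and (T2) holds because $\norm h_X=O(\norm h_Y)$ for $h\in H$. The case $H=G$ gives the first claim.

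Now let $G$ have finite index in a group $G'$ generated by a finite set $Y$, and fix a right transversal containing $1$. We maintain a factorisation $gc$ of the input read so far, where $c$ lies in the transversal and is kept in the control, and $\mc M$ has been fed a word for $g\in G$. On input $y$, write $cy=g'c'$, feed $\mc M$ a fixed word for $g'$, and replace $c$ by $c'$. Since $gc=1$ if and only if $g=c=1$, we get (T1). Applying this procedure to a geodesic word for $gc$ shows that $\norm g_X=O(\norm{gc}_Y)$, which gives (T2).
\end{proof}

\begin{prop}\label{prop:realtime}
If $G\in\mc T_r$, then the word problem in $G$ is solvable in real time with $r+3$ work tapes.
\end{prop}

\begin{proof}
Let $\mc M$ be a tidy machine for $G$ over $X$. We keep its stacks on $r+1$ tapes, and use two more tapes as a queue. One of these \emph{receives} the input letters as they arrive. The other \emph{delivers} letters to $\mc M$, from left to right, erasing them as it does so. Suppose that $\mc M$ is at rest, the delivering tape is used up, and the receiving tape is not empty. Then the two tapes exchange roles, and the head of the new delivering tape is rewound. Letters arriving in the meantime go to the new receiving tape. The queue costs at most a constant number $c$ of steps per letter in total.

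Let $C$ be as in (T2), scaled to count steps of the Turing machine, and fix an integer $K>2C+c$. In the $n$th \emph{round} we receive the letter $x_n$ and then run the simulation for $K$ steps. We stop early only if we are \emph{up to date}, meaning that the queue is empty and $\mc M$ is at rest. At the end of a round we accept if we are up to date and $\mc M$ is in its initial configuration. A round takes $O(1)$ steps, so this can be sped up to real time.

By (T1), only trivial words are accepted. Conversely, suppose that $x_1\cdots x_n=_G1$. By (T1) again, it suffices to show that we are up to date after round $n$. Suppose not. Let $s<n$ be the last round after which we were up to date, where $s=0$ is allowed, and put $u=x_1\cdots x_s$ and $v=x_{s+1}\cdots x_n$. In rounds $s+1,\dots,n$ we have spent $K\abs v$ steps on $v$ without finishing it. But $uv=_G1$ implies $\norm u_X\le\abs v$, so by (T2) processing $v$ takes at most $(2C+c)\abs v$ steps. This is a contradiction.
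\end{proof}

Next we treat Nil. The word problem is known to be real-time in this case \cite{HR01}, but we need a tidy machine with a specified number of stacks.

\begin{prop}\label{prop:nil}
The integer Heisenberg group lies in $\mc T_1$.
\end{prop}

\begin{proof}
Let $N$ be the set $\Z^3$ with the product
\[(x,y,z)(x',y',z')=(x+x',\,y+y',\,z+z'+xy'-yx').\]
The elements $(1,0,0)$ and $(0,1,0)$ generate a copy of the Heisenberg group, so it suffices to treat $N$. Let $X$ consist of the standard basis vectors and their inverses. Put $\nu(x,y,z)=\max\{\abs x,\abs y,\sqrt{\abs z}\}$. Then
\[\nu(g^{-1})=\nu(g),\qquad \nu(gh)\le\nu(g)+\nu(h),\qquad 1\le\nu(g)\le\norm g_X\ \text{ for } g\neq1.\]
The endomorphism $\phi(x,y,z)=(100x,100y,10^4z)$ multiplies $\nu$ by $100$. Every $g\in N$ can be written as $\phi(s)e$ with $\nu(e)\le71$. Indeed, first choose the first two coordinates of $s$ so that those of $e$ lie in $[-50,50]$, and then choose the third so that the third coordinate of $e$ lies in $[-5000,5000]$.

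We store the current element as
\[g=\phi^p(d_p)\cdots\phi(d_1)d_0,\qquad \nu(d_j)\le80,\quad d_p\ne1,\]
where the list of \emph{digits} $d_j$ may be empty. The digits are kept on one stack with $d_0$ on top. For a nonempty list,
\[\norm g_X\ge\nu(g)\ge100^p-80\sum_{j<p}100^j>\tfrac16\,100^p .\]
Hence $g=1$ exactly when the list is empty, which will give (T1). Also, there are at most $6\norm g_X$ digits.

To multiply by a generator $s_0$, proceed as follows for $j=0,1,\dots$, reading missing digits as $1$. We are given $s_j$ with $\nu(s_j)\le2$. If $\nu(d_js_j)\le80$, replace $d_j$ by $d_js_j$ and stop. Otherwise \emph{carry}: write $d_js_j=\phi(s_{j+1})e$ with $\nu(e)\le71$, and replace $d_j$ by $e$. Then $\nu(s_{j+1})\le(82+71)/100\leq 2$, so we can continue. The processed digits are put on the scratch stack and are moved back at the end, with leading trivial digits discarded. This takes $O(1)$ steps, plus $O(1)$ steps for each carry.

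Let $\Phi=\sum_j\max\{0,\nu(d_j)-71\}$, so that $\Phi\le54\norm g_X$. A carry occurs only at a digit with $\nu(d_j)>78$, so it lowers $\Phi$ by more than $7$. The last replacement for each input letter raises $\Phi$ by at most $2$. Hence processing $v$ after $u$ involves at most $(54\norm u_X+2\abs v)/7$ carries, which proves (T2).
\end{proof}

For Sol we also use digits, but now a carry goes in both directions.

\begin{prop}\label{prop:sol}
If $A\in SL_2(\Z)$ and $\abs{\operatorname{tr}A}>2$, then $\Z^2\rtimes_A\Z$ lies in $\mc T_3$.
\end{prop}

\begin{proof}
Let $\theta=\operatorname{tr}(A^2)$, so that $\theta\ge7$, and put $\rho=\theta-x-x^{-1}\in\Z[x^{\pm1}]$. The eigenvalues of $A^2$ are irrational. So any nonzero vector generates, under $A^{\pm2}$, a finite-index subgroup of $\Z^2$ isomorphic to the module $\Z[x^{\pm1}]/(\rho)$. By Lemma \ref{lem:closure} it suffices to treat
\[G=\Z[x^{\pm1}]/(\rho)\rtimes\Z,\qquad (f,j)(f',j')=(f+x^jf',j+j').\]
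Put $a=(1,0)$, $t=(0,1)$ and $X=\{a^{\pm1},t^{\pm1}\}$. For $\epsilon=\pm1$ we have $a^{\epsilon\theta}=ta^\epsilon t^{-2}a^\epsilon t$.

Call $f=\sum f_ix^i\in\Z[x^{\pm1}]$ \emph{stable} if $\abs{f_i}\le\theta-3$ for all $i$, and write $\norm f_1=\sum\abs{f_i}$. We claim that
\begin{equation}\label{eq:stable}
\norm f_1\le(\theta+3)\norm{f'}_1\qquad\text{whenever $f,f'$ are stable and } f\equiv f' \pmod\rho .
\end{equation}
Write $f-f'=\rho q$, so that $f_i-f_i'=\theta q_i-q_{i-1}-q_{i+1}$. At an index where $\abs{q_i}$ is maximal this gives $(\theta-2)\abs{q_i}\le2(\theta-3)$. Hence all $\abs{q_i}$ are at most $1$. Now $q_i\ne0$ implies $\abs{f_i-f_i'}\ge\theta-2$, and so $f_i'\ne0$. Therefore $\norm q_1\le\norm{f'}_1$, and \eqref{eq:stable} follows since $\norm\rho_1=\theta+2$.

The machine holds a stable $f$, an integer $j$, and a \emph{pending word} $z$ over $X$, such that the input read so far equals $(f,j)z$ in $G$. A new input letter becomes the pending word. While $z$ is nonempty, the machine makes a \emph{move}, which removes the first letter of $z$ and acts as follows.
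\begin{itemize}
\item If the letter is $t^\epsilon$, add $\epsilon$ to $j$.
\item If the letter is $a^\epsilon$, add $\epsilon$ to $f_j$. If now $f_j=\epsilon(\theta-2)$, then \emph{carry}: set $f_j=-2\epsilon$ and put $ta^\epsilon t^{-2}a^\epsilon t$ at the front of $z$.
\end{itemize}
We keep $f_j$ in the control, $z$ on the scratch stack, and $j$ in a counter. Two further stacks hold the coefficients to the left and to the right of $f_j$, the nearest ones on top. An empty stack is read as $0$, and we never push $0$ onto an empty stack. Each move takes $O(1)$ steps.

Let $\Psi$ be the sum of $\norm f_1$ and the number of letters $a^{\pm1}$ in $z$. No move increases $\Psi$. A move with a carry changes $\Psi$ by $2-(\theta-3)+1\le-1$ and changes $\abs z$ by $5$. Any other move lowers $\abs z$ by $1$. So every move lowers $\Phi=6\Psi+\abs z$, and in particular the machine always comes to rest. An input letter raises $\Psi$ by at most $1$ and $\Phi$ by at most $7$.

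Suppose the machine holds $(f,j)$ after processing $u$. Running it instead on a geodesic word for the same element gives a stable $f'\equiv f$ with $\norm{f'}_1\le\norm u_X$. By \eqref{eq:stable}, we get $\norm f_1\le(\theta+3)\norm u_X$. Processing $v$ next thus takes at most $6(\theta+3)\norm u_X+7\abs v$ moves, which proves (T2). Moreover, $u=_G1$ if and only if $f=0$ and $j=0$, and by our storage convention this describes a single configuration. This proves (T1).
\end{proof}

We can now deduce the main theorem from Theorems \ref{thm:admissible} and \ref{thm:relhyp}, whose proofs occupy the remaining sections. For the standard facts about 3-manifolds, including the geometrisation theorem, see \cite{AFW15,Sco83}.

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Proposition \ref{prop:realtime} it suffices to show that $\pi_1(M)\in\mc T_3$. We use Lemma \ref{lem:closure} throughout.

Passing to a double cover if necessary, we may assume that $M$ is orientable. By Scott's core theorem \cite{Sco73} we may assume that it is compact. A compact manifold with boundary is a retract of its double, so its fundamental group embeds in that of the double. Hence we may assume that $M$ is closed. By the prime decomposition, $\pi_1(M)$ is then a finite free product of copies of $\Z$ and of fundamental groups of closed orientable irreducible 3-manifolds. By Theorem \ref{thm:relhyp} we may assume that $M$ is irreducible. By geometrisation, $M$ is cut by its JSJ tori, of which there may be none, into Seifert fibred and hyperbolic pieces.

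\emph{Case 1: $M$ can be cut along incompressible tori into Seifert fibred pieces.} There are three possibilities.
\begin{itemize}
\item $M$ is Seifert fibred. Then a finite-index subgroup of $\pi_1(M)$ is a subgroup of $\Z^3$, the Heisenberg group, or a central extension by $\Z$ of a closed hyperbolic surface group. These lie in $\mc T_3$ by the example after Definition \ref{def:tidy}, by Proposition \ref{prop:nil} and by Theorem \ref{thm:admissible}, respectively.
\item $M$ is a Sol manifold. Then it is finitely covered by a torus bundle with Anosov monodromy, and Proposition \ref{prop:sol} applies.
\item $M$ is a non-geometric graph manifold. By \cite[Lemma 2.1]{KL98}, it has a finite cover whose JSJ pieces are products $\Sigma\times S^1$, with $\Sigma$ a compact orientable surface of negative Euler characteristic. The boundary subgroups of the free group $\pi_1(\Sigma)$ satisfy (A4), and the fibres on the two sides of a JSJ torus are not parallel. So the graph of groups of this cover is admissible, and Theorem \ref{thm:admissible} applies.
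\end{itemize}

\emph{Case 2: there is a hyperbolic piece.} By Dahmani's combination theorem \cite{Dah03}, see also \cite[Corollary E]{BW13}, the group $\pi_1(M)$ is hyperbolic relative to the following subgroups: the fundamental groups of the JSJ tori with hyperbolic pieces on both sides, and those of the maximal connected unions $N$ of Seifert fibred pieces. This collection is empty if $M$ is hyperbolic. The groups of the tori are isomorphic to $\Z^2$ and lie in $\mc T_3$. Each $N$ is irreducible with incompressible toral boundary, so its double is a closed irreducible manifold covered by Case 1. Hence $\pi_1(N)\in\mc T_3$, and Theorem \ref{thm:relhyp} completes the proof.
\end{proof}

\section{Solving the word problem for relatively hyperbolic groups}\label{sec:relhyp}

As explained in \cite[Section 4]{SZ}, the obvious left-to-right algorithm for a free product is slow because it may test the same long syllable again and again. With tidy machines we can instead suspend the computation for a syllable, start the next one above it on the same stacks, and resume later. By (T1), a syllable that has become trivial leaves only a bounded amount of data to remove. For a general relatively hyperbolic group we must also apply relations. We arrange that a long syllable is only ever multiplied on the right by a bounded element, and only while it is on top of the stacks.

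Throughout this section we use the notation of Section \ref{sec:prelim_rh}.

\subsection{Reduced words}

Let $k_0$ and $\lambda_0$ be given by (R4) for $\kappa=2m+1$, and fix an integer $k\geq\max\{k_0,2\lambda_0\}$. Fix $R\ge2kL$ such that $\norm g_X\le R$ for all $g\in P_i\cap P_j$ with $i\neq j$. A letter $y\in\mc A$ is \emph{short} if $\norm y_X\le R$, and \emph{long} otherwise. There are finitely many short letters, and they include $X$. Each long letter lies in exactly one $P_i$.

\begin{defn}\label{def:reduced}
A word over $\mc A$ is \emph{reduced} if
\begin{enumerate}[label=(\alph*)]
\item no two consecutive letters lie in a common $P_i$, and
\item every subword that consists of at most $k$ letters, all short, is geodesic in $\widehat\Gamma$.
\end{enumerate}
\end{defn}

Subwords of reduced words are reduced. Put $\mc P=\{1\}\cup\bigcup_iP_i$.

\begin{lem}\label{lem:reduced}
There is $\lambda\geq1$ such that every reduced word $w=y_1\cdots y_n$ has the following properties.
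\begin{enumerate}
\item If $w$ represents an element of $\mc P$, then $n\le1$. If $w=_G1$, then $n=0$.
\item $n\le\lambda\norm w_{\mc A}$.
\item $\sum_j\norm{y_j}_X\le\lambda\norm w_X$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $g_s=y_1\cdots y_s$, for $0\le s\le n$, be the vertices of the path labelled by $w$. If $y_j\in P_i$ is long, we call $g_jP_i$ the \emph{coset of $y_j$}. We start with two observations.

\begin{enumerate}[label=(\roman*)]
\item In a closed path of length at most $2k$, the coset of a long letter contains both endpoints of some other edge. This follows from (R3), since $R\geq2kL$.
\item Suppose that no proper subword of $w$ of length at least $2$ represents an element of $\mc P$. Then the coset of a long letter $y_j$ contains $g_s$ only for $s\in\{j-1,j\}$. Indeed, let $y_j\in P_i$. If $g_s\in g_jP_i$ with $s>j$, then the proper subword $y_{j+1}\cdots y_s$ represents an element of $P_i$. So it has length $1$, contradicting (a). The case $s<j-1$ is symmetric.
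\end{enumerate}

\emph{Step 1: no reduced word of length $2\le n\le k$ represents an element of $\mc P$.} Let $w$ be a shortest counterexample. It is not geodesic, so by (b) it contains a long letter $y_j$. Close its path by adding at most one edge. Since $n\geq2$, every edge of the closed path other than that of $y_j$ has an endpoint $g_s$ with $s\notin\{j-1,j\}$. Thus (i) contradicts (ii).

\emph{Step 2: if $n\le k$, then $n\le(2m+1)\norm w_{\mc A}$.} Let $\gamma$ be a geodesic in $\widehat\Gamma$ from $g_0$ to $g_n$, and let $b$ be the number of long letters in $w$. By Step 1, observation (ii) applies to $w$. Together with (i), it shows that the cosets of the long letters are distinct and that each contains both endpoints of an edge of $\gamma$. A vertex lies in only one coset of each $P_i$, so $b\le m\norm w_{\mc A}$.

It remains to show that $n\le\norm w_{\mc A}+2b$, which we do by induction on $b$. For $b=0$ this is (b). Otherwise write $w=w'y_jw''$ with $y_j$ long, and $\gamma=\gamma'e\gamma''$ with both endpoints of the edge $e$ in the coset of $y_j$. Cosets of the $P_i$ have diameter at most $1$ in $\widehat\Gamma$, so
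\[\norm{w'}_{\mc A}+\norm{w''}_{\mc A}\le(\abs{\gamma'}+1)+(\abs{\gamma''}+1)=\norm w_{\mc A}+1.\]
By induction, $n=\abs{w'}+\abs{w''}+1\le\norm w_{\mc A}+1+2(b-1)+1$, as required.

\emph{Step 3: the general case.} By Step 2 and (R4), every reduced word satisfies $n\le\lambda_0\norm w_{\mc A}+\lambda_0$. If $w$ represents an element of $\mc P$, then $n\le2\lambda_0\le k$, and so $n\le1$ by Step 1. Letters are nontrivial, so (1) follows. Then (2) holds with the constant $2\lambda_0$.

For (3), close the path of $w$ by a shortest path labelled by letters of $X$. By (1), observation (ii) applies to $w$. So (R3) applies to the set of all edges carrying long letters of $w$, and we obtain
\[\sum_j\norm{y_j}_X\le Rn+L(n+\norm w_X).\]
Since $n\le2\lambda_0\norm w_{\mc A}\le2\lambda_0\norm w_X$, this proves (3).
\end{proof}

\subsection{Reduction moves}\label{sec:moves}

For each non-geodesic word of length at most $k$ in the short letters, fix a geodesic word over $\mc A$ representing the same element, and call it the \emph{shortcut} of that word. Let $\mc B$ be the finite set consisting of the short letters and the letters that occur in shortcuts.

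We operate on pairs $(w,z)$, where $w$ is a reduced word and $z$ is a word over $\mc B$, the \emph{pending word}. If $z$ is nonempty, a \emph{move} removes its first letter $b$ and applies the first of the following rules whose condition holds.

\begin{enumerate}[label=(M\arabic*)]
\item Suppose that $w$ is nonempty and its last letter $y$ lies in a common $P_i$ with $b$. Remove $y$ from $w$ and form the element $yb\in P_i$. If it is long, append it to $w$. If it is short, put it at the front of $z$. If it is trivial, discard it.
\item Suppose that $wb$ has a non-geodesic suffix $ub$ consisting of at most $k$ letters, all short. Take the shortest such suffix, remove $u$ from $w$, and put the shortcut of $ub$ at the front of $z$.
\item Append $b$ to $w$.
\end{enumerate}

\begin{lem}\label{lem:moves}
A move preserves the element represented by $wz$, keeps $w$ reduced, and keeps $z$ a word over $\mc B$. It does not increase $\abs w+\abs z$. For any integer $k'\geq k$, it strictly decreases $k'(\abs w+\abs z)+\abs z$.
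\end{lem}

\begin{proof}
The claims about the element $wz$ and the letters of $z$ are clear. Removing letters from the end of $w$ keeps it reduced. If $yb$ is long in (M1), then it lies only in $P_i$. The letter preceding $y$ is not in $P_i$, by (a), so the new word is reduced. In (M3), a violation of (a) or (b) would involve the last letter, and is excluded because (M1) and (M2) do not apply.

Rules (M1) and (M2) lower $\abs w+\abs z$ by at least $1$ and raise $\abs z$ by at most $k-2$. Rule (M3) preserves $\abs w+\abs z$ and lowers $\abs z$ by $1$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:relhyp}}

Let $\mc M_i$ be a tidy machine for $P_i$ with $r$ storage stacks, over a generating set $Y_i$. To \emph{feed} an element of $P_i$ to $\mc M_i$ means to feed it a fixed word over $Y_i$ for that element. Only finitely many elements will be fed in this way.

Our machine holds a pair $(w,z)$ such that $wz$ represents the input read so far. Initially both words are empty. A new input letter becomes the pending word, and the machine makes moves until $z$ is empty. This happens after finitely many moves by Lemma \ref{lem:moves}.

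\emph{Storage.} The word $z$ is on the scratch stack, with its first letter on top. The letters of $w$ are stored in order, the last one on top. A short letter is a single symbol on the first storage stack. A long letter $y\in P_i$ is a \emph{record}, which describes a copy of $\mc M_i$ that has processed some word representing $y$. The record consists of a new separator symbol on each storage stack, followed by the contents of the corresponding stack of the copy. At the end, on the first stack, comes a marker giving $i$ and the state of the copy.

If $y$ is the last letter of $w$, then its record is on top of all the storage stacks. We can therefore lift the marker and run the copy in place, treating the separators as the bottoms of its stacks. The copy uses our scratch stack above a temporary separator, and leaves that part empty when it rests.

\emph{Implementation of the moves.} The rule to apply is determined by $b$ and the top $k$ symbols of the first stack. Operations on short letters take $O(1)$ steps. There are two operations on long letters.

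First, we may have to append a long letter from a fixed finite set. This happens in (M3), and in (M1) when $y$ is short. We push separators, start a new copy of $\mc M_i$, and feed it the letter.

Second, we may have to apply (M1) with $y$ long. We feed $b$ to the copy. Then, for each of the finitely many $a\in P_i$ with $\norm a_X\le R$, we feed $a^{-1}$ and test whether the copy is in its initial configuration. If it is not, we feed $a$ and go on to the next candidate. If it is, then $yb=a$ by (T1). The record now has bounded size, so we erase it, and we put $a$ at the front of $z$ unless $a=1$. If every test fails, then $yb$ is long, and the record represents it.

Thus a move feeds $O(1)$ letters to at most one copy, and otherwise takes $O(1)$ steps.

\emph{Verification of (T1).} When the machine rests, its input is trivial if and only if $w$ is empty, by Lemma \ref{lem:reduced}(1). This holds if and only if all stacks are empty.

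\emph{Verification of (T2).} Let $w=y_1\cdots y_n$ be the word held after processing $u$. By Lemma \ref{lem:reduced}, both $n$ and $\sum_j\norm{y_j}_X$ are at most $\lambda\norm u_X$. By Lemma \ref{lem:moves}, processing $v$ takes at most
\[N=k\lambda\norm u_X+(k+1)\abs v\]
moves. These feed $O(N)$ letters to the copies in total. By (T2) for $\mc M_i$, a copy that represents $y_j\in P_i$ after $u$ and is then fed $s$ letters runs for $O(\norm{y_j}_{Y_i}+s)$ steps. A copy that is created later and is fed $s$ letters runs for $O(s)$ steps. By (R2), we have $\norm{y_j}_{Y_i}=O(\norm{y_j}_X)$. The total time is therefore $O(N+\sum_j\norm{y_j}_X)=O(\norm u_X+\abs v)$. \qed

\section{Solving the word problem for admissible graphs of groups}\label{sec:admissible}

Let $\mc G$ be admissible. The difficulty here is that a long power of the central element of one vertex group becomes, across an edge, a long peripheral letter of the next. The input can cross that edge many times, and can bury and uncover the letter in between, so we cannot afford to copy the exponent. We put the exponents on two stacks according to the parity of the depth in the Bass--Serre tree. Crossing an edge then changes the meaning of the top two counters but leaves them where they are.

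\subsection{Coordinates on edge groups}

Let $c_\mu$ generate $Z_\mu$, and put $o_\alpha=t_\alpha^{-1}c_{\alpha^-}t_\alpha\in E_\alpha$. By (A2) and (A3), the elements $o_\alpha$ and $c_{\alpha^+}$ form a basis of a finite-index subgroup of $E_\alpha$. The isomorphism $E_{\bar\alpha}\to E_\alpha$ given by $g\mapsto t_\alpha^{-1}gt_\alpha$ sends $c_{\alpha^-}$ to $o_\alpha$ and $o_{\bar\alpha}$ to $c_{\alpha^+}$. We can therefore choose finite transversals $H_\alpha\ni1$ of $\langle o_\alpha,c_{\alpha^+}\rangle$ in $E_\alpha$ with $H_\alpha=t_\alpha^{-1}H_{\bar\alpha}t_\alpha$. Edge groups are abelian, so for $\ell,n\in\Z$ and $h\in H_{\bar\alpha}$ we get
\begin{equation}\label{eq:swap}
o_{\bar\alpha}^{\,\ell}\,h\,c_{\alpha^-}^{\,n}\;t_\alpha=t_\alpha\;o_\alpha^{\,n}\,h'\,c_{\alpha^+}^{\,\ell},\qquad\text{where } h'=t_\alpha^{-1}ht_\alpha\in H_\alpha .
\end{equation}

Every element of $E_\alpha$ is uniquely of the form $o_\alpha^\ell hc_{\alpha^+}^n$ with $h\in H_\alpha$. Hence every $p\in P_\alpha$ has a unique lift of the form $\tilde p=o_\alpha^\ell h$. We call $(\ell,h)$ the \emph{coordinates} of $p$. They give a bijection $P_\alpha\to\Z\times H_\alpha$.

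Fix a finite generating set $X_\mu$ of each $F_\mu$, and apply Section \ref{sec:relhyp} to $F_\mu$ relative to $\{P_\alpha:\alpha^+=\mu\}$. This gives an alphabet $\mc A_\mu$, notions of short letter, long letter and reduced word, and the moves (M1)--(M3). From now on, $k$ and $\lambda$ denote the maxima over all vertices of the corresponding constants. By (A4), distinct peripheral subgroups of $F_\mu$ intersect trivially, so the lift $\tilde p$ of a peripheral letter is unambiguous. For the other letters $x\in X_\mu$ choose arbitrary lifts $\tilde x\in G_\mu$. For a word $w$ over $\mc A_\mu$, let $\tilde w$ be the product of the lifts of its letters.

\begin{lem}\label{lem:cocycle}
If a move for $F_\mu$ turns $(w,z)$ into $(w',z')$, then $\tilde w\tilde z=\tilde w'\tilde z'c_\mu^{\,e}$ for an integer $e$ from a fixed finite set. In (M1), the integer $e$ depends only on $b$ and the second coordinate of $y$, and the first coordinates of $y$ and $yb$ differ by a bounded integer depending on the same data. In (M2), $e$ depends only on $ub$. In (M3), $e=0$.
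\end{lem}

\begin{proof}
In (M1), let $y,b\in P_\alpha$ have coordinates $(\ell,h)$ and $(\ell',h')$. Write $hh'=o_\alpha^{\ell''}h''c_\mu^{\,e}$ with $h''\in H_\alpha$. Then $yb$ has coordinates $(\ell+\ell'+\ell'',h'')$, and $\tilde y\tilde b=\widetilde{yb}\,c_\mu^{\,e}$. There are finitely many possibilities for $h$ and for $b\in\mc B$. In (M2) there are finitely many possibilities for $ub$, and the lifts of $ub$ and of its shortcut differ by a power of $c_\mu$. In both cases $c_\mu^{\,e}$ is central and can be moved to the right.
\end{proof}

\subsection{The procedure}

The \emph{elementary letters} are the $t_\alpha$, the $c_\mu^{\pm1}$, and the $\tilde x$ for $x\in X_\mu$. Let $Y$ be a finite generating set of $\pi_1(\mc G)$. For each $y\in Y$, fix a word in the elementary letters that spells a path word representing $y$. On input $y$, we process these letters one at a time.

We maintain an expression
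\begin{equation}\label{eq:state}
\tilde w_0\,t_{\alpha_1}\,\tilde w_1\cdots t_{\alpha_d}\,\tilde w_d\;\tilde z\;c_{\mu_d}^{\,n}
\end{equation}
that is equal in the path group to the product of the elementary letters read so far. Here $\alpha_1,\dots,\alpha_d$ is an edge path with vertices $\mu_0,\dots,\mu_d$, and $z$ is a pending word for $F_{\mu_d}$, which is empty between elementary letters. We require the following.
\begin{enumerate}[label=(I\arabic*)]
\item Each $w_j$ is a reduced word over $\mc A_{\mu_j}$.
\item If $j<d$, then $w_j$ does not end with a letter of $P_{\bar\alpha_{j+1}}$.
\item If $1\le j<d$ and $\alpha_{j+1}=\bar\alpha_j$, then $w_j$ is nonempty.
\end{enumerate}
Initially $d=0$, $n=0$ and $w_0$ is empty. To \emph{clear} $z$ means to apply moves to $(w_d,z)$ until $z$ is empty, each time adding to $n$ the integer $e$ of Lemma \ref{lem:cocycle}. This preserves the value of \eqref{eq:state} and the conditions (I1)--(I3).

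On reading $c_{\mu_d}^{\pm1}$, add $\pm1$ to $n$. On reading $\tilde x$, set $z=x$ and clear $z$. On reading $t_\alpha$, where necessarily $\alpha^-=\mu_d$, do the following.
\begin{enumerate}[label=(E\arabic*)]
\item If $w_d$ ends with a letter of $P_{\bar\alpha}$, remove this letter and let $(\ell,h)$ be its coordinates. Otherwise let $(\ell,h)=(0,1)$.
\item If $d\ge1$, $\alpha=\bar\alpha_d$ and $w_d$ is now empty, go \emph{back}: delete $t_{\alpha_d}$ and decrease $d$ by one. Otherwise go \emph{forward}: increase $d$ by one, set $\alpha_d=\alpha$, and let $w_d$ be empty.
\item Let $p\in P_\alpha$ have coordinates $(n,t_\alpha^{-1}ht_\alpha)$, and then replace $n$ by $\ell$. If $p$ is long, append it to $w_d$. If $p$ is short, set $z=p$ and clear $z$. If $p=1$, do nothing further.
\end{enumerate}

\begin{lem}\label{lem:invariants}
Steps (E1)--(E3) multiply the value of \eqref{eq:state} by $t_\alpha$ on the right and preserve (I1)--(I3). Whenever $z$ is empty, \eqref{eq:state} is a path word without pinches.
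\end{lem}

\begin{proof}
The claim about the value follows from \eqref{eq:swap}, together with $t_{\alpha_d}t_\alpha=1$ if we go back. After (E1), the word $w_d$ does not end with a letter of $P_{\bar\alpha}$, by Definition \ref{def:reduced}(a). So going forward preserves (I2), and it preserves (I3) by the test in (E2). Going back only removes conditions.

After (E2), the current last word does not end with a letter of $P_\alpha$. Indeed, it is empty if we went forward, and (I2) gives the claim if we went back. Hence appending a long letter of $P_\alpha$ keeps it reduced, and (I1) is preserved.

A pinch at $j$ would mean that $\alpha_{j+1}=\bar\alpha_j$ and that $w_j$ represents an element of $P_{\alpha_j}=P_{\bar\alpha_{j+1}}$. By Lemma \ref{lem:reduced}(1), the word $w_j$ would be empty or a single letter of this subgroup. These cases are excluded by (I3) and (I2).
\end{proof}

We now bound the size $\sigma=d+\sum_j\abs{w_j}$ of the expression in terms of the element it represents.

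\begin{lem}\label{lem:size}
After a word $u$ over $Y$ has been processed, $\sigma=O(\norm u_Y)$. Moreover, $u$ represents the identity if and only if $\sigma=0$ and $n=0$.
\end{lem}

\begin{proof}
Run the procedure also on a geodesic word for the same element, and denote the resulting data by primes. Each elementary letter adds at most one edge and one letter, and moves do not increase $\abs{w_d}+\abs z$. Hence $\sigma'=O(\norm u_Y)$.

By Lemma \ref{lem:invariants} and (NF), the two expressions have the same edge path. Projecting the relation in (NF) to $F_{\mu_j}$, we see that $w_j$ and $w_j'$ differ by at most one peripheral element on each side. By Lemma \ref{lem:reduced}(2), we get $\abs{w_j}\le\lambda(\abs{w_j'}+2)$. Therefore $\sigma\le\sigma'+\lambda\sigma'+2\lambda(\sigma'+1)$, which is $O(\norm u_Y)$ if $u$ is nontrivial.

If $u$ is trivial, then (NF) gives $d=0$ and $\tilde w_0c_{\mu_0}^{\,n}=1$ in $G_{\mu_0}$. By Lemma \ref{lem:reduced}(1) the word $w_0$ is empty, and so $n=0$. The converse is clear.
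\end{proof}

\subsection{Storing the expression on three stacks}

The vertex $\mu_d$ and the parity of $d$ are kept in the control, and $z$ is on the scratch stack. The first storage stack holds the \emph{skeleton}. This is the sequence $w_0,\alpha_1,w_1,\dots,\alpha_d,w_d$, with one symbol for each edge and for each letter. A short letter is written as itself. A long letter of $P_\beta$ with coordinates $(\ell,h)$ is written as the symbol $(\beta,h)$.

The other two storage stacks, $S_0$ and $S_1$, hold counters. Their indices are read modulo $2$.
\begin{enumerate}[label=(S\arabic*)]
\item The first coordinates of the long letters of $w_j$ are on $S_{j+1}$. On each stack, these counters appear in the order of the letters in \eqref{eq:state}.
\item The exponent $n$ is on top of $S_d$. There are no other counters.
\end{enumerate}

\begin{lem}\label{lem:constant}
Each move, including the update of $n$, can be carried out in $O(1)$ steps while preserving (S1) and (S2). The same holds for (E1)--(E3), not counting the moves made in (E3).
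\end{lem}

\begin{proof}
There are finitely many short letters. So, given $h$ and access to the top of a counter with value $\ell$, we can decide in $O(1)$ steps whether the element with coordinates $(\ell,h)$ is trivial, short or long. In the first two cases $\ell$ is bounded, and we can identify the element and erase the counter.

The rule used in a move is determined by the first letter of $z$ and the top $k$ symbols of the skeleton. If the last letter of $w_d$ is long, then its counter is on top of $S_{d+1}$. By Lemma \ref{lem:cocycle}, a move changes a bounded part of the top of the skeleton and of $z$, and adds a bounded integer to the top counter of $S_d$. On $S_{d+1}$, it may add a bounded integer to the top counter, and may create or erase a counter of bounded value. All of this takes $O(1)$ steps.

Now consider reading $t_\alpha$, and let $d$ denote the depth before doing so. In (E1), if the removed letter is long, we leave its counter $\ell$ on top of $S_{d+1}$. In the other cases $\ell$ is bounded, and we push a new counter with value $\ell$ onto $S_{d+1}$. We keep $h$ in the control. At this point $\ell$ is on top of $S_{d+1}$ and $n$ is on top of $S_d$. The counters below them are those prescribed by (S1) for the remaining long letters.

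Step (E2) involves only the top of the skeleton and the control. It changes the depth to $d'=d\pm1$, so in either case
\[S_{d'}=S_{d+1}\qquad\text{and}\qquad S_{d'+1}=S_d .\]
Thus $\ell$ is on top of $S_{d'}$, where (S2) requires the new central exponent to be. Likewise $n$ is on top of $S_{d'+1}$, where (S1) requires the counter of a long last letter of $w_{d'}$ to be. If $p$ is long, we only push the symbol $(\alpha,t_\alpha^{-1}ht_\alpha)$ onto the skeleton. Otherwise $n$ is bounded, so we erase its counter and, if $p\neq1$, push $p$ onto the scratch stack.
\end{proof}

\subsection{Proof of Theorem \ref{thm:admissible}}

We have described a stack machine with three storage stacks. Its initial configuration has an empty skeleton, a single zero counter on $S_0$, and nothing on $S_1$. By Lemma \ref{lem:size}, it rests in this configuration exactly when its input is trivial. This is (T1).

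For (T2), consider
\[\Phi=k\Big(\sum_j\abs{w_j}+\abs z\Big)+\abs z .\]
By Lemma \ref{lem:moves}, every move lowers $\Phi$. Apart from the moves it triggers, an elementary letter raises $\Phi$ by at most $k+1$. After $u$ has been processed, we have $\Phi=O(\norm u_Y)$ by Lemma \ref{lem:size}. A further word $v$ gives $O(\abs v)$ elementary letters, and hence $O(\norm u_Y+\abs v)$ moves. By Lemma \ref{lem:constant}, it is processed in $O(\norm u_Y+\abs v)$ steps.

Thus $\pi_1(\mc G)\in\mc T_3$, and Proposition \ref{prop:realtime} gives a real-time machine with six work tapes. \qed

\begin{thebibliography}{AFW15}

\bibitem[AC16]{AC16} Y. Antol\'in and L. Ciobanu, \emph{Finite generating sets of relatively hyperbolic groups and applications to geodesic languages}, Trans. Amer. Math. Soc. 368 (2016).

\bibitem[AFW15]{AFW15} M. Aschenbrenner, S. Friedl and H. Wilton, \emph{3-manifold groups}, EMS Series of Lectures in Mathematics, 2015.

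\bibitem[BW13]{BW13} H. Bigdely and D. T. Wise, \emph{Quasiconvexity and relatively hyperbolic groups that split}, Michigan Math. J. 62 (2013).

\bibitem[Bow12]{Bow12} B. H. Bowditch, \emph{Relatively hyperbolic groups}, Internat. J. Algebra Comput. 22 (2012).

\bibitem[CHR15]{CHR} L. Ciobanu, D. Holt and S. Rees, \emph{The generalised word problem in hyperbolic and relatively hyperbolic groups}, arXiv:1511.00548.

\bibitem[CDP90]{CDP90} M. Coornaert, T. Delzant and A. Papadopoulos, \emph{G\'eom\'etrie et th\'eorie des groupes}, Lecture Notes in Mathematics 1441, Springer, 1990.

\bibitem[CGW09]{CGW09} J. Crisp, E. Godelle and B. Wiest, \emph{The conjugacy problem in subgroups of right-angled Artin groups}, J. Topol. 2 (2009).

\bibitem[CK02]{CK02} C. B. Croke and B. Kleiner, \emph{The geodesic flow of a nonpositively curved graph manifold}, Geom. Funct. Anal. 12 (2002).

\bibitem[Dah03]{Dah03} F. Dahmani, \emph{Combination of convergence groups}, Geom. Topol. 7 (2003).

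\bibitem[GS08]{GS08} O. Goodman and M. Shapiro, \emph{On a generalization of Dehn's algorithm}, Internat. J. Algebra Comput. 18 (2008).

\bibitem[HS65]{HaS65} J. Hartmanis and R. E. Stearns, \emph{On the computational complexity of algorithms}, Trans. Amer. Math. Soc. 117 (1965).

\bibitem[Hol00]{Hol00} D. F. Holt, \emph{Word-hyperbolic groups have real-time word problem}, Internat. J. Algebra Comput. 10 (2000).

\bibitem[HR01]{HR01} D. F. Holt and S. Rees, \emph{Solving the word problem in real time}, J. London Math. Soc. (2) 63 (2001).

\bibitem[HR03]{HRo03} D. F. Holt and C. E. R\"over, \emph{On real-time word problems}, J. London Math. Soc. (2) 67 (2003).

\bibitem[HS13]{HuS13} D. Hume and A. Sisto, \emph{Embedding universal covers of graph manifolds in products of trees}, Proc. Amer. Math. Soc. 141 (2013).

\bibitem[KL98]{KL98} M. Kapovich and B. Leeb, \emph{3-manifold groups and nonpositive curvature}, Geom. Funct. Anal. 8 (1998).

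\bibitem[OS22]{OS} A. Olshanskii and V. Shpilrain, \emph{Linear average-case complexity of algorithmic problems in groups}, arXiv:2205.05232.

\bibitem[Osi06]{Osi06} D. V. Osin, \emph{Relatively hyperbolic groups: intrinsic geometry, algebraic properties, and algorithmic problems}, Mem. Amer. Math. Soc. 179 (2006), no. 843.

\bibitem[Osi07]{Osi07} D. V. Osin, \emph{Peripheral fillings of relatively hyperbolic groups}, Invent. Math. 167 (2007).

\bibitem[Sco73]{Sco73} G. P. Scott, \emph{Compact submanifolds of 3-manifolds}, J. London Math. Soc. (2) 7 (1973).

\bibitem[Sco83]{Sco83} P. Scott, \emph{The geometries of 3-manifolds}, Bull. London Math. Soc. 15 (1983).

\bibitem[Ser80]{Ser80} J.-P. Serre, \emph{Trees}, Springer, 1980.

\bibitem[Sis22]{Sis22} A. Sisto, \emph{The word problem for free groups cannot be solved in linear time*}, arXiv:2202.05787.

\bibitem[SZ24]{SZ} A. Sisto and S. Zbinden, \emph{Nearly-linear solution to the word problem for 3-manifold groups}, arXiv:2407.18029.

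\bibitem[Wis26]{Wis26} D. T. Wise, \emph{Linearity of graph manifold groups}, arXiv:2610.13801.

\bibitem[WY26]{WY26} X. Wu and S. Ye, \emph{3-manifold groups are linear}, arXiv:2610.17608.

\end{thebibliography}

\end{document}
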